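\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Hopf Index Theorem for foliations]{A short proof of the Hopf Index Theorem for Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Belfi, Park and Richardson expresses the basic Euler
characteristic of a Riemannian foliation in terms of the critical leaf
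closures of a nondegenerate basic vector field. We deduce it from the basic
Hodge theorem and two elementary $L^{2}$ inequalities. The argument rests on
the fact that the complex of basic forms on a leaf closure is
finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

By Hopf's theorem, the Euler characteristic of a closed manifold is the
number of zeros of a nondegenerate vector field, counted with signs. Witten
\cite{W} gave an analytic explanation. If one adds to $d+\delta$ a growing
multiple of Clifford multiplication by the field, then one eigenvalue stays
bounded for each zero, and the Euler characteristic is the signed count of
these eigenvalues. We show that an equally direct count is possible for
Riemannian foliations.

Let $\F$ be a Riemannian foliation of a closed manifold $M$. A differential
form is \emph{basic} if it is locally pulled back from the space of plaques,
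and a vector field is \emph{basic} if its flow preserves $\F$. The basic
forms make up a complex $\Omega_{B}^{*}(M)$ with finite-dimensional
cohomology $H_{B}^{*}(M,\F)$, and one sets
\[
\chi_{B}(M,\F)=\sum_{j}(-1)^{j}\dim H_{B}^{j}(M,\F).
\]
Belfi, Park and Richardson \cite[Theorem 3.18]{BPR} proved that every
$\F$-nondegenerate basic vector field $V$ satisfies
\begin{equation}\label{formula}
\chi_{B}(M,\F)=\sum_{L\ \mathrm{critical}}\ind_{L}(V)\,\chi_{B}(L,\F,\OL).
\end{equation}
The sum runs over the leaf closures along which $V$ is tangent to $\F$. The
sign $\ind_{L}(V)$ and the flat line bundle $\OL$ are recalled in
Definition~\ref{data}.

The proof in \cite{BPR} studies traces of functions of the Witten operator.
It localizes them by means of basic heat kernels, Sobolev estimates and the
finite propagation speed of a basic wave equation, and then takes their
limits from the work of \'Alvarez L\'opez \cite{A2}. A second route is due to
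Prokhorenkov and Richardson \cite{PrR}, whose index formula for perturbed
basic Dirac operators implies \eqref{formula}. They reduce to equivariant
operators on Euclidean space through Molino's frame bundle and prove a
localization theorem involving a model operator. For gradient fields, one can
also use the Morse inequalities of Lin and Wang \cite{LW}.

We keep Witten's operator but need no kernels, traces, holonomy groups or
limits of eigenvalues. In Section 2 we note that a basic form on a leaf
closure is determined by its value at one point. The right side of
\eqref{formula} can therefore be computed \emph{before passing to
cohomology}: it equals $\dim K^{\ev}-\dim K^{\od}$ for an explicit
finite-dimensional space $K$ of forms along the critical set. In Section 3 we
map $K$ into $\Omega_{B}^{*}(M)$ by multiplying by a Gaussian, and map back
by integrating against it. The Witten operator is uniformly bounded on the
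image of the first map and large on the kernel of the second. Comparing
dimensions gives \eqref{formula} in full generality (Theorem~\ref{Hopf}).
Besides the standard geometry of bundle-like metrics and elementary operator
theory, we use only the basic Hodge theorem and the two lowest eigenvalues of
the scalar harmonic oscillator. No result of \cite{BPR}, \cite{A2} or
\cite{PrR} is assumed.

Several of the ideas have appeared before. The use of Clifford multiplication
by a vector field goes back to Atiyah \cite{At}. Counting low eigenvalues by
trial forms and a complementary lower bound is the usual method for isolated
zeros; see \cite[Chapter 11]{CFKS} and \cite[Chapter 4]{Z}. The normal form
in Lemma~\ref{normal} is that of \cite{BPR}, with a shorter proof. The local
terms in \cite{PrR} are also differences of dimensions, namely of spaces of
holonomy-invariant vectors. Zhuang \cite{Zh} has used the
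finite-dimensionality of the invariant forms on a critical orbit to study the
Witten deformation of a Morse--Bott function invariant under a compact Lie
group. Our contribution is to combine these ideas into a direct proof of
\eqref{formula}.

\section{Basic forms near a critical leaf closure}

Fix a bundle-like metric on $M$, and put $Q=(T\F)^{\perp}$. We make no
orientability assumptions. Pointwise inner products and norms are written
$(\cdot,\cdot)$ and $|\cdot|$, and $\|\cdot\|$ is the $L^{2}$ norm for the
Riemannian measure.

We use the following standard facts \cite{Mo}. Locally the plaques are the
fibers of a Riemannian submersion $p$, and a geodesic that starts
perpendicular to a plaque remains so and projects to a geodesic. The
Levi-Civita connections of the local quotients pull back to a metric
connection $\nabla$ on $Q$ and its tensor bundles. A section is called
\emph{basic} if it is parallel along the leaves, that is, locally a pullback.
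The basic sections of $\Lambda Q^{*}$ are the basic forms. Finally, the leaf
closures are compact connected submanifolds that partition $M$.

For a leaf closure $L$ of codimension $k$, write $Q|_{L}=T\oplus N$, where
$T=Q\cap TL$ and $N$ is the normal bundle of $L$. Locally these are pulled
back from the tangent and normal bundles of $p(L)$, so parallel transport
along the leaves preserves them.

Let $V$ be a basic vector field. Only its normal component matters, so we
regard $V$ as a basic section of $Q$. Since $|V|$ is constant on leaves, the
zero set of $V$ is a union of leaf closures, which are called
\emph{critical}.

\begin{definition}\label{data}
The \emph{linear part} of $V$ at a critical leaf closure $L$ is the basic
endomorphism $V_{L}y=\pr_{N}\nabla_{y}V$ of $N$. The field $V$ is
\emph{$\F$-nondegenerate} if every $V_{L}$ is invertible, and then
$\ind_{L}(V)$ is the sign of $\det V_{L}$. Write $V_{L}=P\Theta$ with $P$
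positive symmetric and $\Theta$ orthogonal, and let $\OL$ be the orientation
line bundle of
\[
N_{-}=\ker(\Theta+1).
\]
The complex $\Omega_{B}^{*}(L,\F,\OL)$ consists of the $\OL$-valued forms on
$L$ that are locally $\alpha\otimes o$, with $\alpha$ basic and $o$ a local
orientation of $N_{-}$. Its differential is
$d(\alpha\otimes o)=d\alpha\otimes o$, and $\chi_{B}(L,\F,\OL)$ is the Euler
characteristic of its cohomology.
\end{definition}

The characteristic polynomial of the basic endomorphism
$\Theta=(V_{L}V_{L}^{*})^{-1/2}V_{L}$ is constant on a dense leaf, hence on
$L$. Thus $N_{-}$ has constant rank, say $m$, and
\[
\ind_{L}(V)=\det\Theta=(-1)^{m}.
\]
Let $N_{+}$ be the orthogonal complement of $N_{-}$ in $N$, and write
$y=y_{+}+y_{-}$ accordingly. Parallel transport along the leaves preserves
$N_{\pm}$.

\begin{remark}
Our $V_{L}$ is the Jacobian matrix used in the calculations of \cite{BPR}.
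The Lie bracket formula given there has the opposite sign; the theorem for
that convention follows on replacing $V$ by $-V$.
\end{remark}

From now on $V$ is $\F$-nondegenerate. Formula \eqref{formula} is a tautology
for a component of $M$ that is itself a critical leaf closure, so we discard
such components and assume $k\geq1$. For each critical $L$, define
\[
F_{L}=\Lambda T^{*}\wedge\Lambda^{m}N_{-}^{*}\subset\Lambda Q^{*}|_{L},
\qquad K_{L}=\{\text{basic sections of }F_{L}\},
\]
with the grading inherited from $\Lambda Q^{*}$.

\begin{lemma}\label{finite}
Every element of $K_{L}$ has constant length, $K_{L}$ is finite-dimensional,
and
\[
\dim K_{L}^{\ev}-\dim K_{L}^{\od}=\ind_{L}(V)\,\chi_{B}(L,\F,\OL).
\]
\end{lemma}

\begin{proof}
The length of a basic section is constant on a dense leaf, hence on $L$. In
particular, evaluation at a point is injective on $K_{L}$. Identify a local
orientation $o$ of $N_{-}$ with its unit volume form, which is parallel along
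the leaves. Then $\alpha\otimes o\mapsto\alpha\wedge o$ is an isomorphism
from $\Omega_{B}^{j}(L,\F,\OL)$ to $K_{L}^{j+m}$. A finite-dimensional
complex has the same Euler characteristic as its cohomology, and the shift in
degree contributes the factor $(-1)^{m}$.
\end{proof}

For small $\eps$, we denote the point $\exp_{x}y$ of the $\eps$-neighborhood
$U_{\eps}(L)$ by $(x,y)$, where $x\in L$, $y\in N_{x}$ and $r=|y|<\eps$. We
identify $Q_{(x,y)}$ with $Q_{x}$ by parallel transport along the geodesic
$t\mapsto(x,ty)$. A section $\omega$ of a tensor bundle of $Q$ then becomes,
for each $x$, a function $\omega(x,\cdot)$ with values in a fixed vector
space. The gradient of $r^{2}/2$ is $y$, and the Riemannian measure is
$(1+O(r))\,dy\,dx$.

\begin{lemma}\label{tube}
For small $\eps$ the following hold.
\begin{enumerate}
\item The function $r^{2}$ is basic on $U_{\eps}(L)$. So are the form
$(x,y)\mapsto u(x)$ for $u\in K_{L}$, and the field $(x,y)\mapsto A_{x}y$ for
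a basic endomorphism $A$ of $N$.
\item If $\omega$ is a basic form with compact support in $U_{\eps}(L)$, then
$x\mapsto\int_{N_{x}}\omega(x,y)\,dy$ is a basic section of
$\Lambda Q^{*}|_{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ so small that every ball of radius $2\eps$ lies in the domain of
a local submersion $p$. Then $p$ maps $t\mapsto(x,ty)$ to the geodesic with
initial vector $p_{*}y$, and $p_{*}$ intertwines parallel transport along the
two curves. Hence $p$ is constant on the fibers of the submersion
$(x,y)\mapsto p_{*}y$ to the normal bundle of $p(L)$. These fibers have the
dimension of the leaves, so they are open in the leaves. In other words, a
path $(x(t),y(t))$ lies in a leaf exactly when $x(t)$ lies in a leaf and
$y(t)$ is parallel along it.

Along such a path the projected geodesic does not change. Therefore a section
$\omega$ is basic exactly when $\omega(x(t),y(t))$ is parallel along $x(t)$
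for every such path. This gives (1). It also gives (2), because parallel
transport $N_{x(0)}\to N_{x(t)}$ preserves $dy$.
\end{proof}

\begin{lemma}\label{normal}
There are finitely many critical leaf closures, and there is a basic section
$W$ of $Q$, with the same zeros as $V$, that equals $y_{+}-y_{-}$ near each
of them.
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
(V(x,y),\Theta y)=(P\Theta y,\Theta y)+O(r^{3})>0
\]
for small $r>0$. So the critical leaf closures are isolated, and finite in
number by compactness. Moreover, no convex combination of $V$ and $\Theta y$
vanishes for small $r>0$. Interpolating with a cutoff function of $r$, we
obtain a basic field with the same zeros that equals $\Theta y$ near $L$.

Next, for $0\leq t\leq1$ the map $y\mapsto(1-t)\Theta y+t(y_{+}-y_{-})$ is
invertible. Indeed, it is $-1$ on $N_{-}$, and it is $(1-t)\Theta+t$ on
$N_{+}$, where $\Theta$ has no real eigenvalue other than $1$. A second
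interpolation, closer to $L$, produces $W$.
\end{proof}

\section{Bounded eigenvalues of the basic Witten operator}

For $v\in Q$, define operators on $\Lambda Q^{*}$ by
\[
c(v)=v^{\flat}\wedge{}-i(v),\qquad \hat c(v)=v^{\flat}\wedge{}+i(v).
\]
Then $\hat c(v)$ is symmetric, $\hat c(v)^{2}=|v|^{2}$, and every $c(v)$
anticommutes with every $\hat c(w)$. Let $\{e_{j}\}$ denote a local
orthonormal frame of $Q$. We quote the following result from \cite{PR}; see
also \cite{EKH}, \cite{KT} and \cite{A1}.

\begin{theorem}[Basic Hodge Theorem]\label{Hodge}
There is a smooth basic section $\kappa$ of $Q$ such that the formal adjoint
of $d$ on $\Omega_{B}^{*}(M)$ is
$\delta_{B}=-\sum_{j}i(e_{j})\nabla_{e_{j}}+i(\kappa)$. The $L^{2}$ closure
of $\Omega_{B}^{*}(M)$ has an orthonormal basis of smooth eigenforms of
$\Delta_{B}=d\delta_{B}+\delta_{B}d$, only finitely many of which have
eigenvalue below any given bound. The kernel of $\Delta_{B}$ in degree $j$ is
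isomorphic to $H_{B}^{j}(M,\F)$.
\end{theorem}

This is often stated with $T\F$ and $Q$ oriented. The general case follows by
passing to a finite regular cover that orients both and taking the forms
invariant under the deck group.

On basic forms, put
\[
D=d+\delta_{B}=\sum_{j}c(e_{j})\nabla_{e_{j}}+i(\kappa),\qquad
D_{s}=D+s\,\hat c(W)\quad(s\geq0).
\]
For a basic function $h$ we have
\begin{equation}\label{Leibniz}
D_{s}(h\omega)=hD_{s}\omega+c(\nabla h)\omega.
\end{equation}

By Theorem~\ref{Hodge}, $D$ is essentially self-adjoint with compact
resolvent, and its index from even to odd forms is $\chi_{B}(M,\F)$. Adding
the bounded, symmetric, odd operator $s\,\hat c(W)$ preserves these
properties. We denote the closure of $D_{s}$ by the same symbol. For
$\lambda>0$, let $E_{s,\lambda}$ be the sum of the eigenspaces of $D_{s}^{2}$
with eigenvalue at most $\lambda^{2}$. For each nonzero eigenvalue, $D_{s}$
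maps the even part of the eigenspace isomorphically onto the odd part. Hence
\begin{equation}\label{index}
\chi_{B}(M,\F)=\dim E_{s,\lambda}^{\ev}-\dim E_{s,\lambda}^{\od}.
\end{equation}

\begin{lemma}\label{energy}
There are smooth endomorphisms $R$ and $Z$ of $\Lambda Q^{*}$, independent of
$s$, such that every basic form $\omega$ satisfies
\begin{equation}\label{Bochner}
\|D_{s}\omega\|^{2}=\int_{M}\Big(|\nabla\omega|^{2}+s^{2}|W|^{2}|\omega|^{2}
+s(Z\omega,\omega)+(R\omega,\omega)\Big).
\end{equation}
On a critical leaf closure $L$ of codimension $k$, the endomorphism
$S=Z|_{L}+k$ is symmetric, vanishes on $F_{L}$, and is at least $2$ on
$F_{L}^{\perp}$.
\end{lemma}

\begin{proof}
On a local quotient, $\Delta_{B}$ is the Hodge Laplacian plus the Lie
derivative along $\kappa$. The classical Weitzenb\"ock formula therefore
gives $\Delta_{B}=-\tr\nabla^{2}+\nabla_{\kappa}+R$, where $R$ has order zero
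and vanishes on functions. It follows that
\[
(\Delta_{B}\omega,\omega)=\tfrac12\Delta_{B}|\omega|^{2}+|\nabla\omega|^{2}
+(R\omega,\omega).
\]
The first term on the right integrates to zero, since $\Delta_{B}$ is
symmetric and kills constants. The anticommutation relations give
\[
D_{s}^{2}=\Delta_{B}+sZ+s^{2}|W|^{2},\qquad
Z=\sum_{j}c(e_{j})\hat c(\nabla_{e_{j}}W)+(\kappa,W),
\]
and \eqref{Bochner} follows.

At a point of $L$, choose each $e_{j}$ in $T$, $N_{+}$ or $N_{-}$. Then
$\nabla_{e_{j}}W$ is $0$, $e_{j}$ or $-e_{j}$ respectively, and $W=0$. Thus
\[
S=\sum_{e_{j}\in N_{+}}\big(1+c(e_{j})\hat c(e_{j})\big)
+\sum_{e_{j}\in N_{-}}\big(1-c(e_{j})\hat c(e_{j})\big).
\]
On a monomial in the dual frame, $c(e_{j})\hat c(e_{j})$ acts by $1$ if
$e_{j}^{\flat}$ occurs and by $-1$ otherwise. So each summand acts by $0$ or
$2$, and all of them act by $0$ exactly when the monomial lies in $F_{L}$.
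\end{proof}

Take $\eps$ so small that the tubes $U_{2\eps}(L)$ about the critical leaf
closures are disjoint, Lemma~\ref{tube} applies to them, and
$W=y_{+}-y_{-}$ on them. Let $\psi:M\to[0,1]$ be a smooth function that is
supported in the union of the tubes $U_{\eps}(L)$, depends only on $r$ in
each, and equals $1$ for $r\leq\eps/2$. Put $K=\bigoplus_{L}K_{L}$, and
define
\begin{align*}
J_{s}&:K\to\Omega_{B}^{*}(M), &
(J_{s}u)(x,y)&=e^{-s|y|^{2}/2}\,\psi\,u(x),\\
\Pi_{s}&:\Omega_{B}^{*}(M)\to K, &
(\Pi_{s}\omega)(x)&=\pr_{F_{L}}\int_{N_{x}}e^{-s|y|^{2}/2}\,\psi\,\omega(x,y)\,dy,
\end{align*}
where $x\in L$ and $\pr_{F_{L}}$ is the orthogonal projection. By
Lemma~\ref{tube} these maps take values in the stated spaces. Both preserve
degree, and $J_{s}$ is injective.

\begin{proposition}[Upper Bound]\label{upper}
For fixed $\eps$ there is a constant $C_{0}>0$ such that
$\|D_{s}J_{s}u\|\leq C_{0}\|J_{s}u\|$ for all $u\in K$ and all $s>0$.
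\end{proposition}

\begin{proof}
The tubes are disjoint, so we may assume that $u\in K_{L}$ and $|u|=1$. The
operator
\[
\hat c(y_{+}-y_{-})-c(y)=2\,i(y_{+})-2\,y_{-}^{\flat}\wedge{}
\]
annihilates $F_{L}$. By \eqref{Leibniz}, therefore,
\[
D_{s}J_{s}u=e^{-sr^{2}/2}D(\psi u).
\]
Since $K_{L}$ is finite-dimensional, $|D(\psi u)|$ is bounded independently
of $u$. On the other hand, $|J_{s}u|=e^{-sr^{2}/2}$ for $r\leq\eps/2$. The
claim follows, because the Riemannian measure is comparable to $dy\,dx$ and
the substitution $y\mapsto2y$ gives
\[
\int_{|y|<\eps}e^{-s|y|^{2}}dy\leq2^{k}\int_{|y|<\eps/2}e^{-s|y|^{2}}dy.
\qedhere
\]
\end{proof}

For the opposite estimate, recall that the Hermite functions diagonalize the
operator $-\sum_{j}\partial_{y_{j}}^{2}+s^{2}|y|^{2}$ on $\mathbb{R}^{k}$.
Its lowest eigenvalue $ks$ is simple, with eigenfunction $e^{-s|y|^{2}/2}$,
and the next is $(k+2)s$. Hence every $f\in C_{c}^{\infty}(\mathbb{R}^{k})$
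satisfies
\begin{equation}\label{osc}
\int\big(|\partial_{y}f|^{2}+s^{2}|y|^{2}f^{2}\big)\,dy\geq ks\int f^{2}\,dy,
\end{equation}
and $ks$ improves to $(k+2)s$ if $\int e^{-s|y|^{2}/2}f\,dy=0$.

\begin{proposition}[Lower Bound]\label{lower}
If $\eps$ is small enough, then for all sufficiently large $s$ we have
$\|D_{s}\omega\|\geq\frac13\sqrt{s}\,\|\omega\|$ for every
$\omega\in\ker\Pi_{s}$.
\end{proposition}

\begin{proof}
Let $\eta$ be the part of $\psi\omega$ supported in one tube $U_{\eps}(L)$.
Fix $x\in L$, and expand $\eta(x,\cdot)$ in an orthonormal eigenbasis of
$S_{x}$. The components in $F_{L}$ are orthogonal to the Gaussian, since
$\Pi_{s}\omega=0$, so the improved form of \eqref{osc} applies to them. For
the other components we use \eqref{osc} and $S\geq2$. Summing, we obtain
\begin{equation}\label{fiber}
(k+2)s\int_{N_{x}}|\eta|^{2}dy\leq\int_{N_{x}}\Big(|\partial_{y}\eta|^{2}
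+s^{2}r^{2}|\eta|^{2}+s(S\eta,\eta)\Big)dy.
\end{equation}

We compare this with \eqref{Bochner}, writing $C$ for constants independent
of $\eps$, $s$ and $\omega$. On the tube, $|W|=r$ and $S=Z+k+O(r)$. If
$y_{j}$ are the coordinates for an orthonormal basis $e_{j}$ of $N_{x}$, then
the first order operators $\partial_{y_{j}}$ and $\nabla_{e_{j}}$ agree at
$y=0$, because we trivialized by radial parallel transport. Their
coefficients thus differ by $O(r)$, so that
\[
|\partial_{y}\eta|^{2}\leq\big((1+Cr)|\nabla\eta|+Cr|\eta|\big)^{2}
\leq(1+C\eps)|\nabla\eta|^{2}+C|\eta|^{2}.
\]
Now integrate \eqref{fiber} over $L$. All of its terms are nonnegative, so
replacing $dy\,dx$ by the Riemannian measure costs only a factor $1+C\eps$.
By \eqref{Bochner},
\[
(k+2)s\|\eta\|^{2}\leq(1+C\eps)\Big(\|D_{s}\eta\|^{2}
+\big((k+C\eps)s+C\big)\|\eta\|^{2}\Big).
\]
Fix $\eps$ so small that $(k+2)/(1+C\eps)-k-C\eps>1$ for every $L$. For large
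$s$ we get $\|D_{s}\eta\|^{2}\geq s\|\eta\|^{2}$, and summing over the tubes
gives
\[
\|D_{s}(\psi\omega)\|\geq\sqrt{s}\,\|\psi\omega\|.
\]

The same inequality holds for $(1-\psi)\omega$ when $s$ is large. Indeed,
$|W|$ has a positive lower bound on the support of $1-\psi$, so the term in
$s^{2}$ dominates the last two terms of \eqref{Bochner}. Adding the two
inequalities and using \eqref{Leibniz}, we find
\begin{align*}
\sqrt{s}\,\|\omega\|
&\leq\|D_{s}(\psi\omega)\|+\|D_{s}((1-\psi)\omega)\|\\
&\leq2\|D_{s}\omega\|+2\max|\nabla\psi|\,\|\omega\|.
\end{align*}
This proves the claim once $\sqrt{s}\geq6\max|\nabla\psi|$.
\end{proof}

\begin{theorem}[Basic Hopf Index Theorem]\label{Hopf}
Let $\F$ be a Riemannian foliation of a closed manifold $M$. For every
$\F$-nondegenerate basic vector field $V$,
\[
\chi_{B}(M,\F)=\sum_{L\ \mathrm{critical}}\ind_{L}(V)\,\chi_{B}(L,\F,\OL).
\]
\end{theorem}

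\begin{proof}
Choose $\eps$ as in Proposition~\ref{lower}, and then $\lambda>C_{0}$. Take
$s$ so large that Proposition~\ref{lower} applies and
$\lambda<\frac13\sqrt{s}$. Put $E=E_{s,\lambda}$.

Suppose that $\dim E^{\ev}<\dim K^{\ev}$. Then some nonzero $J_{s}u$, with
$u\in K^{\ev}$, is orthogonal to $E$. It satisfies
$\|D_{s}J_{s}u\|\geq\lambda\|J_{s}u\|$, contrary to Proposition~\ref{upper}.

Suppose that $\dim E^{\ev}>\dim K^{\ev}$. Approximate a basis of $E^{\ev}$ by
smooth even basic forms in the graph norm of $D_{s}$. Close enough
approximations span a space of the same dimension whose nonzero elements
satisfy $\|D_{s}\omega\|<\frac13\sqrt{s}\,\|\omega\|$. Since $\Pi_{s}$ maps
this space to $K^{\ev}$, it kills one of these elements, contrary to
Proposition~\ref{lower}.

Thus $\dim E^{\ev}=\dim K^{\ev}$, and in the same way
$\dim E^{\od}=\dim K^{\od}$. Equation \eqref{index} and Lemma~\ref{finite}
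complete the proof.
\end{proof}

\begin{remark}
The proof shows that exactly $\dim K$ eigenvalues of $D_{s}^{2}$ stay bounded
as $s\to\infty$. Their limiting values never enter, and neither does the
basic Laplacian of $L$. If $V$ is nowhere tangent to $\F$, then $K=0$, and we
recover the corollary $\chi_{B}(M,\F)=0$ of \cite{BPR}.
\end{remark}

We close with an example in which $K$ is larger than the basic cohomology of
the critical set.

\begin{example}
Let the group $G$ of unit quaternions act on
$S^{4}\subset\mathbb{H}\oplus\mathbb{R}$ by left multiplication on
$\mathbb{H}$. Choose a closed manifold $X$ and a homomorphism
$\pi_{1}(X)\to G$ with dense image, and foliate
$M=(\widetilde{X}\times S^{4})/\pi_{1}(X)$ by the images of the copies of
$\widetilde{X}$. The basic forms are the $G$-invariant forms on $S^{4}$.
Since $G$ is compact and connected, $\chi_{B}(M,\F)=\chi(S^{4})=2$.

Let $t$ be the height function on $S^{4}$, and let $V$ be the gradient of
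$-t^{2}$. Each pole gives a closed leaf with $N_{-}=0$ and
$K_{L}=\mathbb{R}$ in degree $0$. The equator gives a leaf closure with
$N_{-}=N$. There $K_{L}$ consists of the forms $\alpha\wedge dt$ with
$\alpha$ left-invariant on $G$, so it has dimensions $1,3,3,1$ in degrees
$1,2,3,4$. Hence ten eigenvalues stay bounded, although the basic cohomology
of the critical set has total dimension four. Six belong to even forms and
four to odd forms, and $6-4=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{A1} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean
curvature of Riemannian foliations}, Ann. Global Anal. Geom.
\textbf{10} (1992), 179--194.

\bibitem{A2} J. A. \'Alvarez L\'opez, \emph{Morse inequalities for
pseudogroups of local isometries}, J. Differential Geom. \textbf{37} (1993),
603--638.

\bibitem{At} M. F. Atiyah, \emph{Vector fields on manifolds},
Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen
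\textbf{200}, Cologne: Westdeutscher Verlag, 1970.

\bibitem{BPR} V. Belfi, E. Park, K. Richardson, \emph{A Hopf index theorem
for foliations}, Differential Geom. Appl. \textbf{18} (2003), 319--341;
arXiv:math/0104128.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon,
\emph{Schr\"odinger operators with application to quantum mechanics and
global geometry}, Berlin: Springer-Verlag, 1987.

\bibitem{EKH} A. El Kacimi-Alaoui, G. Hector, \emph{D\'ecomposition de Hodge
basique pour un feuilletage riemannien}, Ann. Inst. Fourier \textbf{36}
(1986), 207--227.

\bibitem{KT} F. W. Kamber, Ph. Tondeur, \emph{De Rham--Hodge theory for
Riemannian foliations}, Math. Ann. \textbf{277} (1987), 415--431.

\bibitem{LW} Y. Lin, Z. Wang, \emph{Equivariant Morse theory for Lie algebra
actions on Riemannian foliations}, arXiv:2401.01338.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Boston: Birkh\"auser,
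1988.

\bibitem{PR} E. Park, K. Richardson, \emph{The basic Laplacian of a
Riemannian foliation}, Amer. J. Math. \textbf{118} (1996), 1249--1275.

\bibitem{PrR} I. Prokhorenkov, K. Richardson, \emph{Perturbations of basic
Dirac operators on Riemannian foliations}, arXiv:1301.4514.

\bibitem{W} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential
Geom. \textbf{17} (1982), 661--692.

\bibitem{Z} W. Zhang, \emph{Lectures on Chern--Weil theory and Witten
deformations}, Nankai Tracts in Mathematics \textbf{4}, Singapore: World
Scientific, 2001.

\bibitem{Zh} H. Zhuang, \emph{Analytic and topological realizations of the
invariant Thom--Smale complex}, arXiv:2311.10417.

\end{thebibliography}

\end{document}
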